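\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\parag}[1]{\medskip\noindent{\bf #1}}
\newcommand{\R}{\mathbb R}
\newcommand{\NP}{\mathbf{NP}}
\newcommand{\LP}{\mathrm{LP}}
\newcommand{\cT}{\mathcal T}
\newcommand{\cP}{\mathcal P}
\newcommand{\one}{\mathbf 1}
\newcommand{\half}{\tfrac12}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\val}{val}

\title{\bf A Steinitz Lemma for Ranking with Fairness Constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fairness constraints on a ranking bound the representation of each group in each prefix. When the groups overlap, satisfying them exactly is $\NP$-hard, and one would like to round a fractional ranking without disturbing any prefix by much. We prove that this is always possible, with an error that does not depend on the length of the ranking. If the items carry vectors from the unit ball of any norm on $\R^d$, then every fractional ranking can be rounded, in randomized polynomial time, to a ranking all of whose prefix sums are within $O(d^3\log^4 2d)$ of the fractional ones. The Steinitz lemma concerns the special case of the uniform fractional ranking. For general fractional rankings, a bound independent of the length was, to our knowledge, known only for $d=1$. Already for $d=2$, no rounding that stays in the support of the fractional ranking achieves one.

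For fair ranking with $p$ overlapping and possibly real-valued properties, upper and lower bounds, and a bounded number of relevance grades, we obtain a ranking of at least the optimal value with additive violation polynomial in $p$. We also obtain a constant-factor approximation for the gasoline problem in every fixed dimension. For arbitrary monotone Monge values and at most $\Delta$ Boolean properties per item, a separate argument attains the optimal value with violation $O(\sqrt\Delta\log n)$, where $n$ is the length of the ranking. This is best possible up to the logarithm. Finally, the exact problem is $\NP$-hard for $\Delta=2$. These results address two questions of Celis, Straszak and Vishnoi.
\end{abstract}

\newpage
\tableofcontents
\newpage

\section{Introduction}

A search engine or hiring platform that sorts only by predicted quality may fill the top of its list with items of one kind. Celis, Straszak and Vishnoi~\cite{CSV} proposed to prevent this by explicit constraints. For each property, such as a gender or a political leaning, and for each $k$, the number of top-$k$ items with that property must lie between given bounds. Subject to these bounds, the value of the ranking is to be maximized. They solved the problem exactly when the properties are disjoint.

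In applications the properties overlap, and this case is much less well understood. With $p$ properties, the exact algorithm of~\cite{CSV} has a running time whose exponent can be $2^p$. Their approximation algorithm handles only upper bounds and assumes an abundance of suitable items. It loses a factor $\Delta+2$ in value, where $\Delta$ is the largest number of properties of one item, and it may exceed each bound by a factor of two. A bound such as ``at most half of the top $k$'' does not survive doubling, and they asked whether this loss can be avoided. Some violation is necessary, because feasibility is $\NP$-hard.

The linear programming relaxation of the problem is easy to solve, so the underlying question is geometric. Give each item a vector that records its properties. The prefix sums of a fractional ranking then trace a path in space.
\begin{quote}
\emph{How closely can the prefix sums of an actual ranking follow this path? Must the error grow with the length of the ranking?}
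\end{quote}
Three known theorems answer special cases. If every item is spread evenly over all positions, the path is a straight line, and the Steinitz lemma~\cite{Ste,GS} gives an error depending only on the dimension. If the vectors are standard basis vectors, the question is a version of the chairman assignment problem~\cite{Tij}, and the error is constant. If the vectors are scalars, Newman, R\"oglin and Seif~\cite{NRS} showed that the error is at most the largest of them.

Our main theorem is the common generalization. For all vectors, all norms and all fractional rankings, the error is at most a polynomial in the dimension. The usual rounding methods cannot prove this. Birkhoff decomposition, dependent rounding and iterated rounding put an item only where the fractional ranking puts some of it, and every such rounding has unbounded error even in the plane (Section~\ref{sec:overview}). Our algorithm first rounds inside the support, and then cancels the error by moving a sparse set of items to other positions.

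\section{Our Model}\label{sec:model}

There are $m$ items and $n\le m$ positions. A \emph{ranking} is an injective map $\pi:[n]\to[m]$, and $\pi[k]$ denotes the set of its top $k$ items. A \emph{fractional ranking} is a point of
\[
\Omega_{m,n}=\Big\{x\in[0,1]^{m\times n}:\ \sum_j x_{ij}\le1\ \ \forall i,\qquad \sum_i x_{ij}=1\ \ \forall j\Big\}.
\]
We identify a ranking with its $0/1$ matrix. Item $i$ has a property vector $t_i\in[0,1]^p$. In the \emph{Boolean} case, which is the one studied in~\cite{CSV}, $t_i\in\{0,1\}^p$ has at most $\Delta\ge1$ ones. Fractional entries can represent continuous attributes or probabilities of group membership. The relaxation is
\begin{equation}\label{eq:lp}
\LP=\max_{x\in\Omega_{m,n}}\ \val(x)\qquad\text{s.t.}\qquad L_k\le\sum_{j\le k}\sum_i x_{ij}t_i\le U_k\quad\forall k\in[n],
\end{equation}
where $\val(x)=\sum_{i,j}W_{ij}x_{ij}$ and $L_k,U_k\in\R^p$. As in~\cite{CSV}, the values are monotone and Monge:
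\begin{equation}\label{eq:monge}
W_{ij}\ge W_{i'j},\qquad W_{ij}\ge W_{ij'},\qquad W_{ij}+W_{i'j'}\ge W_{ij'}+W_{i'j}\qquad(i\le i',\ j\le j').
\end{equation}
A ranking has \emph{violation} at most $K$ if it satisfies every constraint of~\eqref{eq:lp} up to an additive error $K$. We assume that~\eqref{eq:lp} is feasible, since otherwise no feasible ranking exists. Every feasible ranking has value at most $\LP$. Statements about running time refer to rational inputs, and $\log$ is to base $2$.

\section{Our Results}\label{sec:results}

\begin{theorem}[Steinitz lemma for fractional rankings]\label{thm:main}
There is a function $K(d)=O(d^3\log^4 2d)$ with the following property. Let $\|\cdot\|$ be any norm on $\R^d$, let $v_1,\dots,v_m$ have norm at most $1$, and let $x\in\Omega_{m,n}$. Then there is a ranking $\pi$ such that
\[
\Big\|\sum_{j\le k}v_{\pi(j)}-\sum_{j\le k}\sum_i x_{ij}v_i\Big\|\le K(d)\qquad\text{for all }k\in[n].
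\]
Such a ranking can be found in randomized polynomial time, without access to the norm.
\end{theorem}

For $m=n$, $x_{ij}=1/n$ and $\sum_i v_i=0$, this is the Steinitz lemma with a weaker constant. Hence $K(d)$ must be at least linear in $d$~\cite{GS}. Our first application is a fairness guarantee that does not deteriorate as the ranking gets longer.

\begin{theorem}[Violation independent of the length]\label{thm:length}
Let $t_i\in[0,1]^p$. In randomized polynomial time one can find
\begin{enumerate}
\item[(a)] a ranking of value at least $\LP$ and violation at most $2K(p+\gamma)+1$, if $W$ satisfies~\eqref{eq:monge} and has at most $\gamma$ distinct rows;
\item[(b)] a ranking of value at least $\LP-K(p+1)f(1)$ and violation at most $K(p+1)$, if $W_{ij}=a_if(j)$ with $a_i\in[0,1]$ and $f$ nonnegative and non-increasing.
\end{enumerate}
\end{theorem}

Part (a) covers discounted cumulative gain with $\gamma$ relevance grades, and part (b) covers it with arbitrary scores. For Boolean properties, rounding each of the $2^p$ types of items separately also gives a violation independent of $n$, but it is exponential in $p$. For real-valued properties we know of no earlier bound independent of $n$.

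The second application is the $d$-dimensional gasoline problem~\cite{NRS,Lor,NANR}, in which supplies of $d$ commodities must be ordered against a fixed sequence of demands so as to minimize storage. For $d=1$ there is a $2$-approximation~\cite{NRS}. A heuristic conjectured to have ratio $2$ in all dimensions~\cite{Lor} was recently shown not to~\cite{NANR}. To our knowledge, no constant ratio was known for any $d\ge2$.

\begin{corollary}[Gasoline problem]\label{cor:gas}
The $d$-dimensional gasoline problem has a randomized polynomial-time $(1+2K(d))$-approximation algorithm.
\end{corollary}

When $p$ is large and each item has few properties, a different and simpler rounding is better. It applies to all values satisfying~\eqref{eq:monge}.

\begin{theorem}[Optimal value for all Monge values]\label{thm:sparse}
In the Boolean case with $n\ge2$, if $W$ satisfies~\eqref{eq:monge}, then a ranking of value at least $\LP$ and violation $O(\sqrt\Delta\log n)$ can be found in randomized polynomial time.
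\end{theorem}

Theorems~\ref{thm:length}(a) and~\ref{thm:sparse} lose nothing in value, allow lower bounds, and need no abundance assumption. They replace the factor-two violation of~\cite{CSV} by an additive one, which is negligible for the large bounds that motivated the question. The last theorem shows that the violation in Theorem~\ref{thm:sparse} is optimal up to the factor $\log n$. It also settles the case $\Delta=2$, which was left open in~\cite{CSV}.

\begin{theorem}[Hardness]\label{thm:hard}
The following problems are $\NP$-hard, even with Boolean properties and only upper bounds.
\begin{enumerate}
\item[(a)] For some absolute $c>0$, distinguishing feasible instances from instances in which every ranking has violation greater than $c\sqrt p\ge c\sqrt\Delta$.
\item[(b)] Deciding feasibility when $\Delta=2$.
\end{enumerate}
\end{theorem}

\section{Other Related Work}

Gorantla, Mehrotra, Deshpande and Louis~\cite{GMDL} round fractional rankings to rankings that are always group fair. Their method covers disjoint and laminar groups, and they single out arbitrary overlaps as an important open case. Mehrotra and Vishnoi~\cite{MV} treat probabilistic group memberships by dependent rounding. Ando and Yokoi~\cite{AY} study prefix constraints given by matroids.

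The Steinitz constant of every $d$-dimensional norm is at most $d$~\cite{GS}, and the Euclidean constant was recently shown to be $\Theta(\sqrt d)$~\cite{OAI}. The related problem of signing a sequence of vectors so that all prefix sums are small has an $O(d)$ bound~\cite{BG}. These results involve a single order on the vectors. A fractional ranking involves at least two, since each item may be split between an early and a late position. This is a real difference: already for three orders on scalars, the discrepancy can be logarithmic in the length~\cite{NNN}.

We use several known techniques. They are the floating-variable argument of Beck and Fiala~\cite{BF}, rounding one binary digit at a time~\cite{LSV}, barycentric spanners~\cite{AK}, and Gr\"unbaum's inequality~\cite{Gru}. The decomposition in Section~\ref{sec:decomp} is modeled on Simon's factorization forests~\cite{Sim}, with volume as the measure of progress, as in the center-of-gravity method. Bansal, Jiang, Meka, Singla and Sinha~\cite{BJMSS} use later blocks of a sequence to cancel earlier errors, in a setting where random noise supplies the directions needed. Lemma~\ref{lem:lists} is the argument of Spencer, Srinivasan and Tetali~\cite{SST} for families of permutations, in the algorithmic form of Lovett and Meka~\cite{LM}.

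\subsection*{Organization of the rest of the paper}
Section~\ref{sec:overview} outlines the proofs. Section~\ref{sec:tools} collects three elementary lemmas, and Section~\ref{sec:main} proves Theorem~\ref{thm:main} and Corollary~\ref{cor:gas}. Theorems~\ref{thm:length} and~\ref{thm:sparse} are proved in Section~\ref{sec:value}, and Theorem~\ref{thm:hard} in Section~\ref{sec:hard}. Section~\ref{sec:disc} lists what remains open.

\section{Proof Overviews}\label{sec:overview}

\parag{Why the rounding must leave the support.}
There are rooted trees with $T$ nodes, labeled by vectors in the unit disc, such that every signing of the nodes has a root path whose signed sum has norm $\Omega(\sqrt{\log T})$~\cite{BJMSS}. Take as positions the $2T$ entries and exits of a depth-first traversal. Make each node an item, placed half at its entry and half at its exit, and fill the remaining space with zero vectors. A ranking inside the support chooses entry or exit for each node, which is a signing. Its error just after entering a node is half the signed sum along the root path. So the error is $\Omega(\sqrt{\log n})$ although $d=2$.

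\parag{Overview of the proof of Theorem~\ref{thm:main}.}
It is enough to handle the case where each item is split between two positions. We choose one of the two by the Beck--Fiala argument. This can keep the sums over a family of sets almost exact if each element lies in few of the sets. It cannot control all prefixes, so some accumulated error remains.

Suppose the sequence can be cut into windows, each containing a few items whose average is close to a fixed vector $g$. These groups are nearly interchangeable. If they are all used $\nu$ windows ahead of schedule, the prefix sum changes by about $\nu g$, and the lead $\nu$ can be varied slowly in either direction. We call this a \emph{relay}. A basis of such vectors $g$ lets us cancel any slowly varying error of size $E$. If the groups are within $\delta$ of their targets, the remaining error is $\delta E\cdot\mathrm{poly}(d)$.

Two problems must be solved. First, a window may have to be very long before it contains the required groups. We choose the vectors $g$ deep inside the convex hull of the items. A stretch that cannot produce one of them then has a hull of smaller volume, and we treat that stretch recursively. Since accuracy $\delta$ suffices, the depth is only $O(d\log(1/\delta))$.

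Second, the error $E$ given to the relay must not depend on $n$. We express the error of each long block of windows through a few of its items, and let these items correct it first, by a second recursion on a shorter sequence. This recursion has to tolerate errors larger by a factor $\kappa=\mathrm{poly}(d)$. The resulting recurrence is
\[
E(\lambda)\le\mathrm{poly}(d)\,\lambda\log^2\lambda+\delta\cdot\mathrm{poly}(d)\,E(\kappa\lambda),
\]
where $\lambda$ is the tolerance. Apart from the second term, $\delta$ enters only through its logarithm, so a polynomially small $\delta$ closes the recurrence.

\parag{Overview of the proofs of Theorems~\ref{thm:length} and~\ref{thm:sparse}.}
Under~\eqref{eq:monge}, the value is a nonnegative combination of the numbers of top-$a$ items in the top $k$ positions. A simple operation raises all these numbers by $h$ at once, as far as they can be raised, while exchanging only $h$ items in each prefix. It converts the rounding loss in value into a small extra violation.

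\section{Tests, Spanners and Frames}\label{sec:tools}

Put $r=d+1\ge2$. A \emph{sequence} is a finite linearly ordered set $S$, together with a vector $v_e\in\R^r$ with first coordinate $1$ for each $e\in S$. For $R\subseteq S$ and $\xi\in\R^S$ write
\[
v(R)=\sum_{e\in R}v_e,\qquad v_\xi(R)=\sum_{e\in R}\xi_ev_e,\qquad \|u\|_R=\min\{\|\xi\|_1: v_\xi(R)=u\}.
\]
The last expression is a norm on the span of the vectors of $R$. If $R'\subseteq R$, then $\|u\|_R\le\|u\|_{R'}$. We write $\conv R$ for the convex hull of the vectors of $R$.

A \emph{test} is a seminorm on $\R^S$ whose kernel has codimension at most $r$. An example is $\xi\mapsto\|v_\xi(Q)\|_R$ for $Q\subseteq R$. The \emph{load} of $e$ in a finite list $\cT$ of tests is $\sum_{T\in\cT}T(\one_e)$. The list is a \emph{test system} if all loads are at most $1$. We put $\cT(\xi)=\max_{T\in\cT}T(\xi)$, which is $0$ for the empty list.

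\begin{lemma}[after Beck and Fiala]\label{lem:bf}
For every test system $\cT$ and every $w\in[0,1]^S$ there is $y\in\{0,1\}^S$ with $\cT(y-w)\le r$.
\end{lemma}
\begin{proof}
Start with $y=w$ and let $F$ be the set of fractional coordinates of $y$. Call $T$ large if $\sum_{e\in F}T(\one_e)>r$. While $F\ne\emptyset$ there are fewer than $|F|/r$ large tests, so some nonzero vector supported on $F$ lies in the kernel of all of them. Move $y$ along it until another coordinate becomes integral, and repeat. We have $T(y-w)=0$ until $T$ ceases to be large. After that, only the coordinates then in $F$ change, each by at most $1$. Hence $T(y-w)\le r$ at the end.
\end{proof}

\begin{lemma}[Prefix systems]\label{lem:prefix}
Let $Q_1,\dots,Q_h$ be disjoint subsets of $R$, with $h<2^\omega$. There is a test system $\cT$, with zero load outside $\bigcup_jQ_j$, such that $\|v_\xi(Q_1\cup\dots\cup Q_j)\|_R\le\omega^2\,\cT(\xi)$ for all $j$ and $\xi$.
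\end{lemma}
\begin{proof}
For each dyadic interval $I\subseteq[h]$, take the test $\omega^{-1}\|v_\xi(\bigcup_{j\in I}Q_j)\|_R$. Each index lies in at most $\omega$ such intervals, and each prefix of $[h]$ is a disjoint union of at most $\omega$ of them.
\end{proof}

A \emph{spanner} of a finite set of vectors is a linearly independent subset such that every vector of the set is a linear combination of it with coefficients in $[-2,2]$. An independent subset of maximum size and maximum volume is a spanner, and a spanner can be found in polynomial time~\cite{AK}.

\begin{lemma}[Frames]\label{lem:frame}
Let $H\subseteq\R^r$ be a polytope whose points have first coordinate $1$ and whose linear span has dimension $s$. Let $\vol$ denote $(s-1)$-dimensional volume. There is a basis $g_1,\dots,g_s\in H$ of the span, called a \emph{frame} of $H$, such that
\begin{enumerate}
\item[(i)] the coordinates of every point of $H$ in this basis lie in $[-4r,4r]$;
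\item[(ii)] every polytope $H'\subseteq H$ that misses some $g_k$ has $\vol H'\le\frac89\vol H$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $c\in H$ be a point such that every closed half-space containing $c$ contains at least a third of the volume of $H$. By Gr\"unbaum's inequality~\cite{Gru}, the centroid is such a point, even with $1/e$ in place of $1/3$. Let $u_1,\dots,u_s$ be a spanner of the vertices of $H$, and put $g_k=(1-1/r)c+u_k/r$.

For $u\in H$ write $u=\sum\alpha_ku_k$ and $c=\sum\alpha'_ku_k$. The coefficients lie in $[-2,2]$, and both lists sum to $1$. Therefore $u=\sum_k(r\alpha_k-(r-1)\alpha'_k)g_k$. This shows that the $g_k$ form a basis and proves (i).

For (ii), take a closed half-space that has $g_k$ on its boundary and is disjoint from $H'$. Its translate through $c$ contains a third of $H$. The map $u\mapsto(1-1/r)u+u_k/r$ sends $H$ into $H$ and $c$ to $g_k$, so it sends this third into $H\setminus H'$. It multiplies volumes by $(1-1/r)^{s-1}\ge1/e$, and $1/(3e)>1/9$.
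\end{proof}

\section{A Rounding Algorithm with Error Independent of the Length}\label{sec:main}

Throughout this section we fix
\[
\delta=r^{-c_0},\qquad D=1+\lceil9r\ln(1/\delta)\rceil,\qquad\kappa=16r^2D,
\]
where the absolute integer constant $c_0$ is so large that
\begin{equation}\label{eq:delta}
36\,r^2D\kappa^3\delta\le1\qquad\text{for all }r\ge2.
\end{equation}
Such a constant exists because $D=O(c_0\,r\log r)$. Note that $D\ge r$.

\subsection{Decomposing a sequence}\label{sec:decomp}

Let $S$ be a nonempty sequence whose vectors span a space of dimension $s\le r$. For nonempty $R\subseteq S$ put
\[
H(R)=(1-\delta)\conv R+\delta\conv S,
\]
and put $H(\emptyset)=\emptyset$. The polytope $H(R)$ grows with $R$ and satisfies $\conv R\subseteq H(R)\subseteq\conv S$. For nonempty $R$ it contains a translate of $\delta\conv S$, so $\vol H(R)\ge\delta^r\vol H(S)$.

We define a tree of subsets of $S$, called \emph{nodes}, with root $S$. Given a node $R$, fix a frame $g_1,\dots,g_s$ of $H(R)$.

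\parag{Extraction.} The following procedure is applied to a set $Q\subseteq R$, with all choices made by fixed rules. First remove a spanner $\Gamma$ of $Q$. Then, for $k=1,\dots,s$, look at the set $Q'$ of elements not yet removed. If $g_k\notin H(Q')$, stop and \emph{fail}. Otherwise Carath\'eodory's theorem gives a set $X_k\subseteq Q'$ of at most $r$ elements, and convex weights $(w_e)_{e\in X_k}$, such that $g_k\in(1-\delta)v_w(X_k)+\delta\conv S$. Remove $X_k$, and note that
\begin{equation}\label{eq:close}
\|v_w(X_k)-g_k\|_S\le2\delta.
\end{equation}
Whether it succeeds or fails, extraction removes at most $r+r^2\le2r^2$ elements. It fails on the empty set.

\parag{Windows, cores and children.} Let $Q_1$ be the shortest initial segment of $R$ on which extraction succeeds. Let $Q_2$ be the shortest such segment of $R\setminus Q_1$, and continue as long as possible. This gives $Q_1,\dots,Q_J$, with $J\ge0$, and a possibly empty remainder $Q_{J+1}$ on which extraction fails. These $J+1$ sets are the \emph{windows} of $R$, and we write $Q_{\le j}=Q_1\cup\dots\cup Q_j$. For $j\le J$, let $\Gamma_j,X_{j,1},\dots,X_{j,s}$ be the disjoint sets extracted from $Q_j$.

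For $j\le J$, the \emph{core} of $Q_j$ consists of these sets, the last element of $Q_j$, and the elements removed by the failed extraction on $Q_j$ without its last element. The core of $Q_{J+1}$ consists of the elements removed by the failed extraction on $Q_{J+1}$. Each core has at most $5r^2$ elements. The part of a window outside its core, if nonempty, is a node and a \emph{child} of $R$.

\begin{lemma}\label{lem:depth}
Every path down the tree has at most $D$ nodes. The cores of all windows of all nodes partition $S$.
\end{lemma}
\begin{proof}
A child $C$ of $R$ is contained in the set left over by a failed extraction. Hence $H(C)\subseteq H(R)$ misses some $g_k$, and $\vol H(C)\le\frac89\vol H(R)$. A path with $u$ nodes therefore has $\delta^r\le(8/9)^{u-1}$. Since $\ln(9/8)>1/9$, we get $u\le D$. The second claim follows because each node is the disjoint union of its cores and its children.
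\end{proof}

\subsection{Correcting an error by moving items}

Let $z\in\{0,1\}^S$, and call $e$ \emph{present} if $z_e=1$. A \emph{relocation} is a map $\rho$ from the present elements to $S$ such that $|\rho^{-1}(f)|\le3r$ for every $f\in S$. We think of $\xi\in\R^S$ as adding an error $\xi_fv_f$ at $f$. The error at $f$ after the relocation is
\[
\eta_f=\xi_fv_f+v(\rho^{-1}(f))-z_fv_f .
\]
The next proposition is the heart of the proof. In the application $\xi=z-\half\one$, but the induction needs $\xi$ and $z$ to be unrelated.

\begin{proposition}\label{prop:correct}
There is an absolute constant $C\ge1$ such that the following holds with $E(\lambda)=CD^2\lambda\log^2\lambda$. For every sequence $S$ and every $\lambda\ge r$ there are test systems $\cT$ and $\cP$ on $S$ such that, whenever
\[
\xi\in\R^S,\quad \cT(\xi)\le\lambda,\qquad z\in\{0,1\}^S,\quad \cP(z-\half\one)\le4r,
\]
some relocation satisfies $\|\sum_{f\le t}\eta_f\|_S\le E(\lambda)$ for all $t\in S$.
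\end{proposition}

\begin{proof}
We use induction on $|S|$, for all $\lambda$ at once. The empty sequence is trivial. For a positive integer $\omega$ put $\Lambda=4D\omega^2\lambda$ and $M=2^\omega-1$, and take the least $\omega$ for which
\begin{equation}\label{eq:M}
M\ge32r\Lambda/\delta.
\end{equation}
Since $r$, $D$ and $1/\delta$ are at most $\lambda^{O(1)}$, we have $\omega\le c_1\log\lambda$ for an absolute constant $c_1$. We will often use that $\Lambda\ge4r^2\omega^2$. In particular $M\ge5r^2$. Decompose $S$ as in Section~\ref{sec:decomp}. The objects below are defined for each node $R$, and we omit $R$ from the notation.

\parag{Step 1: blocks and the skeleton.}
Let $h=\lfloor J/M\rfloor$. For $i\in[h]$, the \emph{block} $B_i$ is the union of the windows $Q_{(i-1)M+1},\dots,Q_{iM}$. The last block $B_{h+1}$ is the union of $Q_{hM+1},\dots,Q_J$, and may be empty.

For $i\in[h]$, let $\Gamma'_i$ be a spanner of the union of the sets $\Gamma_j\subseteq B_i$. Applying the spanner property twice, we can write each $v_e$ with $e\in B_i$ as
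\[
v_e=\sum_{f\in\Gamma'_i}a_{fe}v_f,\qquad\sum_{f}|a_{fe}|\le4r^2 .
\]
The \emph{skeleton} of $R$ is the subsequence $R'=\Gamma'_1\cup\dots\cup\Gamma'_h$. Define $\xi'\in\R^{R'}$ by $\xi'_f=\sum_{e\in B_i}a_{fe}\xi_e$ for $f\in\Gamma'_i$. Then
\begin{equation}\label{eq:skeleton}
v_{\xi'}(\Gamma'_i)=v_\xi(B_i)\qquad(i\in[h]).
\end{equation}
We have $|R'|\le rh\le r|S|/M<|S|$. So the induction hypothesis, applied to the sequence $R'$ with parameter $\kappa\lambda$, gives test systems $\cT'$ and $\cP'$ on $R'$. Put $E'=E(\kappa\lambda)$.

\parag{Step 2: the system $\cT$.}
For each node $R$, put into $\cT$ the following tests. The first three kinds use the norm $\|\cdot\|_R$ and are divided by $4D$.
\begin{itemize}
\item For each block, the prefix system (Lemma~\ref{lem:prefix}) of its windows.
\item For each core, the prefix system of its single elements, in their order.
\item The test $\|v_\xi(Q_{\le hM})\|_R$.
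\item The tests $\xi\mapsto T(\xi')/\kappa$ for $T\in\cT'$.
\end{itemize}
The node $R$ contributes a load of at most $3/(4D)+4r^2/\kappa=1/D$ to each of its elements, and nothing to other elements. By Lemma~\ref{lem:depth}, $\cT$ is a test system. If $\cT(\xi)\le\lambda$, then $\cT'(\xi')\le\kappa\lambda$, and
\begin{equation}\label{eq:local}
\|v_\xi(Q)\|_R\le\Lambda
\end{equation}
whenever $Q$ is a union of initial windows of a block, an initial segment of a core, or $Q_{\le hM}$.

\parag{Step 3: the system $\cP$.}
Fix a node, an index $k\in[s]$ and a block $B_i$ with $i\le h$. Apply Lemma~\ref{lem:bf} to the weights $w$ and the prefix system of the sets $X_{j,k}\subseteq B_i$. This rounds $w$ to a $0/1$ vector $y$ on these sets. Let $Y_{j,k}=\{e\in X_{j,k}:y_e=1\}$, and put the prefix system of the sets $Y_{j,k}\subseteq B_i$ into $\cP$. Also put into $\cP$ the system $\cP'$ of every node. All the sets $X_{j,k}$ and all the skeletons, over all nodes, are pairwise disjoint. Hence $\cP$ is a test system.

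Now let $\xi$ and $z$ be as in the statement, and let $Z_{j,k}$ be the set of present elements of $Y_{j,k}$. We claim that for every interval $I\subseteq[hM]$,
\begin{equation}\label{eq:pieces}
\Big\|\sum_{j\in I}\big(v(Z_{j,k})-\half g_k\big)\Big\|_S\le2\delta|I|+15r\omega^2 .
\end{equation}
Indeed,
\[
v(Z_{j,k})-\half v_w(X_{j,k})=v_{z-\frac12\one}(Y_{j,k})+\half v_{y-w}(X_{j,k}).
\]
The sum of these vectors over the initial windows of a block has norm at most $4r\omega^2+\half r\omega^2\le5r\omega^2$. Their sum over $I$ is a signed combination of at most $|I|/M+3$ such sums, and $5r\omega^2/M\le\delta$ by~\eqref{eq:M}. By~\eqref{eq:close}, replacing $v_w(X_{j,k})$ by $g_k$ costs at most $\delta$ per term. This proves~\eqref{eq:pieces}.

\parag{Step 4: moving the skeleton.}
The induction hypothesis gives a relocation $\rho'$ of the present elements of $R'$, for the error $\xi'$. For $0\le j\le J$, let
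\[
F(j)=v_\xi(Q_{\le j})+\sum_{f\in R'\cap Q_{\le j}}\big(v(\rho'^{-1}(f))-z_fv_f\big).
\]
This is the error of the first $j$ windows once $\rho'$ has been applied. It has three properties.
\begin{itemize}
\item For $0\le i\le h$, by~\eqref{eq:skeleton}, $F(iM)$ is a prefix error of the sequence $R'$ after $\rho'$. So $\|F(iM)\|_R\le\|F(iM)\|_{R'}\le E'$.
\item For $i<h$ and $iM\le j\le(i+1)M$, we have $\|F(j)-F(iM)\|_R\le\Lambda+r(3r+1)\le2\Lambda$. This uses~\eqref{eq:local} and $|\Gamma'_{i+1}|\le r$.
\item For $j\ge hM$, the sum over $f$ vanishes. So $\|F(hM)\|_R\le\Lambda$ and $\|F(j)\|_R\le2\Lambda$.
\end{itemize}
Define $G(iM)=F(iM)$ for $0\le i<h$ and $G(j)=0$ for $j\ge hM$, and interpolate linearly in between. Then $G(0)=0$, and $G$ changes by at most $3\Lambda$ across a block. Hence, for all relevant $j$,
\begin{equation}\label{eq:G}
\|G(j)\|_R\le E',\qquad\|G(j)-G(j-1)\|_R\le3\Lambda/M,\qquad\|F(j)-G(j)\|_R\le5\Lambda .
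\end{equation}

\parag{Step 5: the relays.}
Write $G(j)=\sum_kb_k(j)g_k$. By Lemma~\ref{lem:frame}(i), the coordinates of a vector $u$ in the frame are at most $4r\|u\|_R$ in absolute value. So~\eqref{eq:G} and~\eqref{eq:M} give $|b_k(j)|\le4rE'$ and $|b_k(j)-b_k(j-1)|\le\half$. Put
\[
\nu_k(j)=\lfloor-2b_k(j)\rfloor,\qquad\phi_k(j)=j+\nu_k(j).
\]
Then $|\nu_k(j)|\le9rE'$. As $j$ goes from $0$ to $hM$, the integer $\phi_k(j)$ goes from $0$ to $hM$ in steps of $0$, $1$ or $2$. For each $j\in[hM]$ and each $j'$ with $\phi_k(j-1)<j'\le\phi_k(j)$, send all elements of $Z_{j',k}$ to the first element of $X_{j,k}$. Each $Z_{j',k}$ is sent exactly once.

Let $\rho$ consist of these moves and the maps $\rho'$, for all nodes, and let all other present elements stay in place. An element of a skeleton receives at most $3r$ elements. Any other element receives at most $2r+1$. So $\rho$ is a relocation. It maps the cores of each node into the cores of that node. Consequently, the only elements that enter or leave a window of $R$ are those moved by $\rho'$ and by the relays of $R$ itself.

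For $j\le hM$, the net vector that the relays of $R$ move into $Q_{\le j}$ is
\[
V(j)=\sum_k\Big(\sum_{j'\le\phi_k(j)}v(Z_{j',k})-\sum_{j'\le j}v(Z_{j',k})\Big),
\]
and for $j>hM$ it is $V(j)=0$. By~\eqref{eq:pieces},
\[
\Big\|V(j)-\half\sum_k\nu_k(j)g_k\Big\|_S\le18r^2\delta E'+15r^2\omega^2 .
\]
Since $\|g_k\|_S\le1$, the vector $\half\sum_k\nu_k(j)g_k$ is within $r/2$ of $-G(j)$. Combining these facts with~\eqref{eq:G}, we get for $0\le j\le J$ that
\begin{equation}\label{eq:boundary}
\Big\|\sum_{f\in Q_{\le j}}\eta_f\Big\|_S=\|F(j)+V(j)\|_S\le5\Lambda+\frac r2+15r^2\omega^2+18r^2\delta E'\le10\Lambda+18r^2\delta E'.
\end{equation}

\parag{Step 6: summing along the tree.}
Let $Q$ be an initial segment of a core. At most $5r^2$ elements leave $Q$. At most $2r^2$ arrive through the relays, and at most $3r^2$ arrive through $\rho'$. With~\eqref{eq:local}, this gives
\begin{equation}\label{eq:core}
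\Big\|\sum_{f\in Q}\eta_f\Big\|_S\le\Lambda+10r^2\le4\Lambda .
\end{equation}
Every initial segment of a node is a disjoint union of three sets: some $Q_{\le j}$ with $j\le J$, an initial segment of the core of $Q_{j+1}$, and an initial segment of the child in $Q_{j+1}$, if there is one. We apply this repeatedly, starting from the root. By Lemma~\ref{lem:depth}, \eqref{eq:boundary} and~\eqref{eq:core},
\[
\Big\|\sum_{f\le t}\eta_f\Big\|_S\le D\big(14\Lambda+18r^2\delta E'\big)\le56c_1^2D^2\lambda\log^2\lambda+18r^2D\delta\,E(\kappa\lambda).
\]
With $C=112c_1^2$, the first term is $E(\lambda)/2$. Since $\log(\kappa\lambda)\le\kappa\log\lambda$, we have $E(\kappa\lambda)\le\kappa^3E(\lambda)$. So the second term is at most $E(\lambda)/2$ by~\eqref{eq:delta}.
\end{proof}

\subsection{From the correction to a ranking}\label{sec:schedules}

A \emph{schedule} is a nonnegative $m\times(n+1)$ matrix whose rows sum to $1$. Its columns are unconstrained. A fractional ranking becomes a schedule when the unused mass of each item is put in column $n+1$. For a schedule $x$, write $x_i(k)=\sum_{j\le k}x_{ij}$. We use three simple operations, here and in Section~\ref{sec:value}.

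\begin{itemize}
\item \emph{Truncation.} Choose the least $b_0$ with $2^{b_0}\ge m(n+1)$. Round every entry down to a multiple of $2^{-b_0}$, and add what each row has lost to any one entry of that row. For each $k$, the numbers $x_i(k)$ change by at most $1$ in total.
\item \emph{Pairing.} If all entries are multiples of $2^{-b}$ with $b\ge1$, then each row has an even number of \emph{odd entries}, that is, odd multiples of $2^{-b}$. Pair them arbitrarily within each row.
\item \emph{Sorting.} For an integral schedule, let $A_k$ be the set of items in the first $k$ columns. Sort the items by column, and let $\pi$ consist of the first $n$. One of $A_k$ and $\pi[k]$ contains the other, so they differ in exactly $\big||A_k|-k\big|$ items.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
View $x$ as a schedule and truncate it. We round it in steps $b=b_0,\dots,1$, keeping track of the vectors $\sum_ix_i(k)\,(1,v_i)$ for $k\in[n]$. We measure them in the norm $\|(u_0,u)\|=\max\{|u_0|,\|u\|\}$.

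At step $b$ all entries are multiples of $2^{-b}$. Let $S$ be the set of odd entries, ordered by column with ties broken arbitrarily, and give an entry in row $i$ the vector $(1,v_i)$. Our norm is at most $\|\cdot\|_S$. Take $\cT$ and $\cP$ from Proposition~\ref{prop:correct} with $\lambda=4r$.

For each pair $P=(e,e')$ of odd entries introduce a variable $y_P$, and set $z_e=y_P$ and $z_{e'}=1-y_P$. Then
\[
z-\half\one=\sum_P(y_P-\half)(\one_e-\one_{e'}).
\]
So the tests of $\cT$ and $\cP$ become tests on the pairs, with load at most $4$. Divide them by $4$ and apply Lemma~\ref{lem:bf} to the all-$\half$ vector. This gives $z\in\{0,1\}^S$, with exactly one present element in each pair, such that $\cT(z-\half\one)\le4r$ and $\cP(z-\half\one)\le4r$. Let $\rho$ be the relocation that Proposition~\ref{prop:correct} gives for $\xi=z-\half\one$.

Subtract $2^{-b}$ from every odd entry. For each present $e$, add $2^{1-b}$ to the entry in the row of $e$ and the column of $\rho(e)$. The result is a schedule whose entries are multiples of $2^{1-b}$. Since $\eta_f=v(\rho^{-1}(f))-\half v_f$, the $k$th tracked vector changes by $2^{1-b}\sum_f\eta_f$, where $f$ ranges over the odd entries in the first $k$ columns. This change has norm at most $2^{1-b}E(4r)$.

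After step $1$ the schedule is integral, and each tracked vector has changed by at most $K_0=1+2E(4r)$. The first coordinate shows that $\big||A_k|-k\big|\le K_0$. Sorting therefore gives a ranking with error at most
\[
K(d):=2K_0=O(D^2r\log^2r)=O(d^3\log^42d).
\]

It remains to bound the running time. A sequence $S$ has at most $|S|$ nonempty cores, so its skeletons have total size at most $r|S|/M\le|S|/2$. The recursion thus has logarithmic depth and produces polynomially many tests. Every recursive call works with a subset of the input vectors, and each test composes only logarithmically many maps $\xi\mapsto\xi'$. So all numbers have polynomial length. Extraction and the evaluation of tests are linear programs. Lemma~\ref{lem:bf} is implemented as usual, by passing to a vertex of the current linear system.

The only randomized step is finding the point $c$ in Lemma~\ref{lem:frame}. Bertsimas and Vempala~\cite{BV} showed that the average of polynomially many nearly uniform samples from $H$ has the required property with high probability, and that these samples can be generated in polynomial time. The norm $\|\cdot\|$ is used only in the analysis.
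\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:gas}]
The input consists of supplies $v_1,\dots,v_n\in\R^d_{\ge0}$ and demands $u_1,\dots,u_n\in\R^d_{\ge0}$ with the same sum. The goal is to find a permutation $\pi$ and vectors $\alpha,\beta$ minimizing $\|\beta-\alpha\|_1$ subject to
\[
\sum_{j\le k}v_{\pi(j)}-\sum_{j<k}u_j\le\beta,\qquad\sum_{j\le k}v_{\pi(j)}-\sum_{j\le k}u_j\ge\alpha\qquad(k\in[n]).
\]
Let $\mu$ be the coordinatewise maximum of the $v_i$, and discard the coordinates where it vanishes. The case $k=n$ gives $\alpha\le0$. It follows that every solution has $\beta-\alpha\ge v_{\pi(k)}$ for all $k$, so the optimum is at least $\|\mu\|_1$. Solve the relaxation over $\Omega_{n,n}$, and apply Theorem~\ref{thm:main} with the norm $\max_\ell|u_\ell|/\mu_\ell$. The resulting permutation is feasible with $\alpha-K(d)\mu$ and $\beta+K(d)\mu$. This adds $2K(d)\|\mu\|_1$ to the cost of the relaxation.
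\end{proof}

\section{Algorithms That Attain the Optimal Value}\label{sec:value}

\subsection{Trading violation for value}

For a fractional ranking $x$ let $N_x(a,k)=\sum_{i\le a}x_i(k)$, so that $N_x(a,k)\le\min\{a,k\}$. Suppose $W$ satisfies~\eqref{eq:monge}. Adding a constant to $W$ shifts all values equally, so we may assume $W\ge0$. Extend $W$ by a zero row and a zero column, and put
\[
c_{ak}=W_{ak}-W_{a,k+1}-W_{a+1,k}+W_{a+1,k+1}\qquad(a\in[m],\ k\in[n]).
\]
Then $c_{ak}\ge0$ and $W_{ij}=\sum_{a\ge i,\,k\ge j}c_{ak}$. Hence
\begin{equation}\label{eq:value}
\val(x)=\sum_{a,k}c_{ak}N_x(a,k).
\end{equation}

\begin{lemma}[Promotion]\label{lem:promote}
Given a ranking $\pi$ and an integer $h\ge0$, one can compute a ranking $\pi'$ such that, for all $a$ and $k$,
\[
|\pi'[k]\setminus\pi[k]|\le h,\qquad N_{\pi'}(a,k)=\min\{a,\ k,\ N_\pi(a,k)+h\}.
\]
In particular, the violation increases by at most $h$.
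\end{lemma}
\begin{proof}
For $k\le h$ let $C_k=[k]$. For $k\ge h$, delete the $h$ largest elements of $\pi[k]$, and then add the $h$ smallest elements of $[m]$ that are not in the resulting set. Call the result $C_k$. The two definitions agree at $k=h$, and $|C_k|=k$.

Both operations preserve inclusion. An element survives the first exactly when the set has at least $h$ larger elements. An element $i$ is in the output of the second exactly when it is in the input or at most $h$ elements of $[i]$ are missing from the input. So the sets $C_k$ form a chain, which defines $\pi'$.

For $k\ge h$, the deletion leaves $\min\{N_\pi(a,k),k-h\}$ elements of $[a]$. The insertion raises this number by $h$, up to the limit $a$. For $k\le h$ the formula is immediate.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:length}]
Let $x$ be an optimal solution of~\eqref{eq:lp}.

(a) Equal rows of $W$ are consecutive, and $c_{ak}=0$ if rows $a$ and $a+1$ are equal. So at most $\gamma$ indices $a$ contribute to~\eqref{eq:value}. For each of them, append to $t_i$ the indicator of $i\le a$. Apply Theorem~\ref{thm:main} to these vectors in the maximum norm. With $K=K(p+\gamma)$, the ranking $\pi$ has violation at most $K$, and $N_\pi(a,k)\ge N_x(a,k)-K$ for each contributing $a$. Promote it with $h=\lceil K\rceil$. Then $N_{\pi'}(a,k)\ge N_x(a,k)$ for these $a$, so $\val(\pi')\ge\LP$.

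(b) Apply Theorem~\ref{thm:main} to the vectors $(t_i,a_i)$ in the maximum norm. With $f(n+1)=0$, we have $\val(x)=\sum_k(f(k)-f(k+1))\sum_ia_ix_i(k)$. Each inner sum changes by at most $K(p+1)$, and the coefficients are nonnegative with sum $f(1)$.
\end{proof}

\subsection{Arbitrary Monge values}

We use the following theorem of Lovett and Meka~\cite{LM}. Suppose we are given vectors $u_j\in\R^N$, a point $y\in[-1,1]^N$, a small $\varepsilon>0$, and thresholds $\theta_j\ge0$ with $\sum_j\exp(-\theta_j^2/16)\le N/16$. Then a randomized algorithm, running in time polynomial in the input size and $1/\varepsilon$, finds $y'\in[-1,1]^N$ such that $|\langle y'-y,u_j\rangle|\le\theta_j\|u_j\|_2$ for all $j$, and $|y'_i|\ge1-\varepsilon$ for at least half of the coordinates $i$.

\begin{lemma}\label{lem:lists}
Consider ordered lists of distinct elements of $[N]$, with each element in at most $t$ lists. In randomized polynomial time one can find signs $\sigma\in\{-1,1\}^N$ whose sum over every prefix of every list is $O(\sqrt t\log2N)$ in absolute value.
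\end{lemma}
\begin{proof}
Start from $y=0$, take $\varepsilon=1/(10N)$, and call $i$ live while $|y_i|<1-\varepsilon$. Let $\beta\in[32t,64t)$ be a power of two. In a round with $N'$ live elements, restrict the lists to them. For $q=0,\dots,\log\beta$, cut each list into consecutive segments of length $\beta/2^q$, ignoring an incomplete last segment. There are at most $2^qN'/32$ such segments, and we give their indicator vectors the threshold $4\sqrt{q\ln4}$. Since $\sum_q2^q4^{-q}N'/32\le N'/16$, the theorem applies to the live coordinates.

A prefix is a union of segments of length $\beta$, whose sums do not change, and at most one segment of each smaller length. So its sum changes by at most $\sum_q4\sqrt{q\ln4}\sqrt{\beta/2^q}=O(\sqrt t)$. After at most $\log2N$ rounds no element is live, and rounding $y$ to signs adds at most $1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sparse}]
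Add a property that every item has, in order to track the column sums. Extend the value from fractional rankings to schedules by the affine function
\[
\Phi(x)=\sum_{a,k}c_{ak}\widetilde N_x(a,k),\qquad
\widetilde N_x(a,k)=\begin{cases}\sum_{i\le a}x_i(k)&\text{if }a\le k,\\[2pt] k-\sum_{i>a}x_i(k)&\text{if }a>k.\end{cases}
\]
On fractional rankings $\widetilde N=N$, so $\Phi=\val$. The reason for this choice is that $\widetilde N_x(a,k)\le\min\{a,k\}$ for every schedule.

We will round an optimal solution of~\eqref{eq:lp} to an integral schedule without decreasing $\Phi$, while changing the count of each property in each prefix by at most $K=C'\sqrt\Delta\log n$, for a suitable absolute constant $C'$. We may assume $K\le n$. Otherwise the ranking $1,\dots,n$ already proves the theorem, because it maximizes~\eqref{eq:value} and has violation at most $n$.

First truncate, adding the remainder of each row to its entry with the largest coefficient in $\Phi$. Then, for $b=b_0,\dots,1$, pair the odd entries and choose a sign $\sigma_P$ for each pair $P$. Add $\sigma_P2^{-b}$ to the earlier entry of $P$ and subtract it from the later one. All entries become nonnegative multiples of $2^{1-b}$.

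To choose the signs, list for each property the pairs of the items having it, once by earlier column and once by later column. The change in a prefix count is $2^{-b}$ times the difference of two prefix sums of these lists. Each pair lies in at most $2\Delta+2$ lists. Take the signs from Lemma~\ref{lem:lists}, and negate them all if $\Phi$ would otherwise decrease.

As long as the accumulated error is at most $K\le n$, the first $n$ columns have mass at most $2n$. Each pair has an entry of size at least $2^{-b}$ in these columns, so there are at most $2^{b+1}n$ pairs. By induction over the steps, the accumulated error is therefore at most
\[
1+\sum_{b\ge1}2^{-b}\,O\big(\sqrt\Delta\,(b+\log n)\big)\le K,
\]
if $C'$ is large enough.

Let $x$ be the final integral schedule, and sort it to obtain $\pi$. Since $\big||A_k|-k\big|\le K$, the ranking $\pi$ has violation at most $2K$, and
\[
\widetilde N_x(a,k)\le|A_k\cap[a]|+K\le N_\pi(a,k)+2K .
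\]
Promote $\pi$ with $h=\lceil2K\rceil$. Then $N_{\pi'}(a,k)\ge\widetilde N_x(a,k)$ for all $a$ and $k$. Hence $\val(\pi')\ge\Phi(x)\ge\LP$, and the violation is at most $4K+1$.
\end{proof}

\section{Hardness Results}\label{sec:hard}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
(a) Charikar, Newman and Nikolov~\cite{CNN} proved that, for systems of $O(n)$ subsets of $[n]$, it is $\NP$-hard to distinguish discrepancy $0$ from discrepancy $\Omega(\sqrt n)$. We may assume that all the sets have even size. Take $n$ positions and $2n$ items, namely the elements of $[n]$ and $n$ fillers. For each set $Z$ introduce two properties, $Z$ and its complement among all the items. Bound their counts in the top $n$ by $|Z|/2$ and $n-|Z|/2$, and impose no other bounds.

Color an element $+1$ if it is ranked and $-1$ otherwise. Thanks to the fillers, every coloring arises from a ranking. A ranking has violation at most $K$ exactly when its coloring has discrepancy at most $2K$. Since $p=O(n)$, the claim follows.

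(b) Deciding whether a cubic graph is $3$-edge-colorable is $\NP$-hard~\cite{Hol}. Given a cubic graph with $2u$ vertices, take its $3u$ edges as items and its vertices as properties, so that $\Delta=2$. Let $n=3u$, and bound every property in the top $k$ by $\lceil k/u\rceil$.

The classes of a $3$-edge-coloring are perfect matchings, and listing them one after another gives a feasible ranking. Conversely, in a feasible ranking the first $qu$ edges have maximum degree at most $q$, for $q=1,2,3$. By counting, they form a $q$-regular spanning subgraph. So each third of the ranking is a perfect matching.
\end{proof}

\section{Discussion and Future Work}\label{sec:disc}

We have shown that the cost of rounding a fractional ranking is governed by the number of attributes and not by the length of the list. We have not determined the right polynomial. The upper bound is $O(d^3\log^42d)$, and the only lower bound we know is the linear one from the Steinitz lemma. Is $O(d)$ enough for every norm, and $O(\sqrt d)$ for the Euclidean norm?

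Our two guarantees on value are incomparable. Theorem~\ref{thm:sparse} is exact for all Monge values but has a factor $\log n$. Theorem~\ref{thm:length} is independent of $n$ but restricts the values. We do not know whether value $\LP$ and violation $\mathrm{poly}(p)$ can be achieved together for all Monge values. The obstacle is that the relays may displace many items at once.

Finally, our algorithms solve linear programs and have large constants. It would be useful to obtain comparable guarantees in nearly linear time, or when the items arrive online.

\begin{thebibliography}{99}\small
\bibitem{AY} S.~Ando and Y.~Yokoi. Ranking and rank aggregation with matroid prefix constraints. arXiv:2607.07153, 2026.
\bibitem{AK} B.~Awerbuch and R.~Kleinberg. Online linear optimization and adaptive routing. \emph{J. Comput. Syst. Sci.} 74, 2008.
\bibitem{BJMSS} N.~Bansal, H.~Jiang, R.~Meka, S.~Singla and M.~Sinha. Prefix discrepancy, smoothed analysis, and combinatorial vector balancing. \emph{ITCS}, 2022. arXiv:2111.07049.
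\bibitem{BG} I.~B\'ar\'any and V.~S. Grinberg. On some combinatorial questions in finite-dimensional spaces. \emph{Linear Algebra Appl.} 41, 1981.
\bibitem{BF} J.~Beck and T.~Fiala. ``Integer-making'' theorems. \emph{Discrete Appl. Math.} 3, 1981.
\bibitem{BV} D.~Bertsimas and S.~Vempala. Solving convex programs by random walks. \emph{J. ACM} 51, 2004.
\bibitem{CSV} L.~E. Celis, D.~Straszak and N.~K. Vishnoi. Ranking with fairness constraints. \emph{ICALP}, 2018. arXiv:1704.06840.
\bibitem{CNN} M.~Charikar, A.~Newman and A.~Nikolov. Tight hardness results for minimizing discrepancy. \emph{SODA}, 2011.
\bibitem{GMDL} S.~Gorantla, A.~Mehrotra, A.~Deshpande and A.~Louis. Sampling individually-fair rankings that are always group fair. arXiv:2306.11964, 2023.
\bibitem{GS} V.~S. Grinberg and S.~V. Sevast'yanov. Value of the Steinitz constant. \emph{Funct. Anal. Appl.} 14, 1980.
\bibitem{Gru} B.~Gr\"unbaum. Partitions of mass-distributions and of convex bodies by hyperplanes. \emph{Pacific J. Math.} 10, 1960.
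\bibitem{Hol} I.~Holyer. The NP-completeness of edge-coloring. \emph{SIAM J. Comput.} 10, 1981.
\bibitem{Lor} L.~Lorieau. Master's thesis on the generalized gasoline problem, 2024. Cited as reported in~\cite{NANR}.
\bibitem{LSV} L.~Lov\'asz, J.~Spencer and K.~Vesztergombi. Discrepancy of set-systems and matrices. \emph{European J. Combin.} 7, 1986.
\bibitem{LM} S.~Lovett and R.~Meka. Constructive discrepancy minimization by walking on the edges. \emph{SIAM J. Comput.} 44, 2015.
\bibitem{MV} A.~Mehrotra and N.~K. Vishnoi. Fair ranking with noisy protected attributes. \emph{NeurIPS}, 2022. arXiv:2211.17067.
\bibitem{NNN} A.~Newman, O.~Neiman and A.~Nikolov. Beck's three permutations conjecture: a counterexample and some consequences. \emph{FOCS}, 2012.
\bibitem{NRS} A.~Newman, H.~R\"oglin and J.~Seif. The alternating stock size problem and the gasoline puzzle. \emph{ACM Trans. Algorithms} 14, 2018. arXiv:1511.09259.
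\bibitem{NANR} H.~Nikoleit, A.~Anand, A.~M. Naredla and H.~R\"oglin. The art of being difficult: combining human and AI strengths to find adversarial instances for heuristics. arXiv:2601.16849, 2026.
\bibitem{OAI} OpenAI. The Euclidean Steinitz--Bergstr\"om theorem. Preprint, \texttt{github.com/openai/math}, September 2026.
\bibitem{Sim} I.~Simon. Factorization forests of finite height. \emph{Theoret. Comput. Sci.} 72, 1990.
\bibitem{SST} J.~Spencer, A.~Srinivasan and P.~Tetali. The discrepancy of permutation families. Manuscript.
\bibitem{Ste} E.~Steinitz. Bedingt konvergente Reihen und konvexe Systeme. \emph{J. Reine Angew. Math.} 143, 1913.
\bibitem{Tij} R.~Tijdeman. The chairman assignment problem. \emph{Discrete Math.} 32, 1980.
\end{thebibliography}

\end{document}
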